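# Dark Matter-Photon Operators for Any Spin and at Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neutral Dark Matter (DM) can couple to light through higher-dimensional operators. We classify those with one or two photons, and the related DM-lepton operators, for DM of any spin $j$ and at every dimension $d$. The four-point operators are labelled by helicities and one angular momentum, and a single closed formula gives their dimension. Two-photon operators start at $d=2j+6$. For $j\ge\frac12$ there are $14j-3$ of them at this order, or $12j-2$ for self-conjugate DM. We identify the operators induced by lepton loops and extend direct and indirect limits to any spin. We also prove a sharp bound on how far one operator can suppress gamma-ray lines through velocity and nuclear recoils through derivatives.

## 1 Introduction

A neutral DM particle inherits multipole moments and polarizabilities from any charged states to which it couples [1, 2]. These give rise to nuclear recoils and gamma-ray lines. Kavanagh, Panci and Ziegler [3] classified such interactions by dimension, CP parity and self-conjugacy, for spins $0$ and $\frac12$ and up to dimension 7. They also identified the lepton operators that induce them, and derived experimental limits. Our aim is to remove the restrictions on both spin and dimension.

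Later work has imposed electroweak invariance and updated the limits [4–7]. Vector DM is covered at low dimension in Refs. [8, 9], and the one-photon form factors are known for any spin [10]. Two-photon operators are known to all orders for spin $0$ [11] and spin $\frac12$ [12], and four-point contact terms have been classified for spins up to 1 [13]. Higher spins have been treated in the classical limit [14]. General algorithms also exist [15–17], which produce a basis once the spin and dimension are chosen. Identical particles are then handled by a further projection.

Our main result, Theorem 1, solves this problem for all spins and dimensions at once. It gives the exact dimension at which each partial wave of DM annihilation into two massless particles first appears. Statistics and CP then become simple rules on the labels. To our knowledge this formula is new, as are the resulting all-spin counts and Theorem 2. Two earlier ideas enter the proof: the construction of massive contact terms by "bolding" massless ones [13, 15, 16], and the link between angular momentum and the number of spinor brackets crossing a channel [18].

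Sec. 2 contains the classification and Sec. 3 the bounds. Sec. 4 gives a UV example and Sec. 5 concludes. The proofs are in the appendices.

## 2 Classifying Photon Interactions for Any Spin

Modulo total derivatives and equations of motion, operators are equivalent to on-shell contact terms. Let particles 1 and 2 be the DM pair, with mass $m$ and spin $j$. Let 3 and 4 be massless, with $h_3+h_4$ an integer. All particles are incoming, and $s=(p_1+p_2)^2$.

A contact term is a Lorentz-invariant polynomial in momenta and spinors. For each DM particle it contains $2j$ massive spinors $|\mathbf i\rangle$ or $|\mathbf i]$, which are linear in a little-group spinor $z_i$ [19]. We assign degree $\frac12$ to a spinor, $1$ to a momentum and $0$ to $m$. The *dimension* $d$ of a four-point term is 4 plus the smallest degree with which it can be written.

For $j\le\frac12$ this is the canonical dimension. In general the DM field counts as $1+j$, as in Ref. [20]. For a vector, both $V_{\mu\nu}$ and $mV_\mu$ count as 2. Appendix A shows that a term of dimension $d$ grows exactly as $E^{d-4}$ at high energy.

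For DM helicities $h_1,h_2\in\{-j,\dots,j\}$ we define

$$\Sigma=h_1+h_2,\qquad \Delta=h_1-h_2,\qquad \Sigma'=h_3+h_4,\qquad \Delta'=h_3-h_4 .$$

**Theorem 1.** *Fix $h_3$ and $h_4$. For every $h_1,h_2$ and every integer $J\ge\max(|\Delta|,|\Delta'|)$ there is a contact term $\mathcal O_{J;h_1h_2}$ of dimension*

$$\boxed{\;d=4+\max\Big\{\,2J+|\Sigma-\Sigma'|,\;\;2j+J+\epsilon,\;\;2j+|\Delta|+|\Sigma'|\,\Big\}\;}\tag{2.1}$$

*where $\epsilon\in\{0,1\}$ equals $J+\Delta+\Sigma'$ modulo 2. At leading power in energy it contributes only to the helicities $(h_1,h_2)$, and its highest partial wave is $J$.*

*The terms $s^n\mathcal O_{J;h_1h_2}$, $n\ge0$, have dimension $d+2n$. Those of dimension at most $d_0$ are a basis of all contact terms of dimension at most $d_0$, for every $d_0$.*

Appendix A.3 gives each $\mathcal O_{J;h_1h_2}$ explicitly as a monomial.

### 2.1 Photon Operators

**Discrete symmetries.** These act on the leading partial waves by the Jacob-Wick rules [21]. Exchanging the members of a pair, with the sign required by statistics, swaps their helicities and gives a factor $(-1)^J$. CP reverses $\Sigma$ and $\Sigma'$ and leaves the other labels fixed. For two photons we therefore have the following rules.

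- Equal photon helicities have $\Sigma'=\pm2$ and $J=0,2,4,\dots$
- Opposite helicities have $\Sigma'=0$ and $J=2,3,4,\dots$, with only $\Delta'=+2$ counted.
- For self-conjugate DM, keep $\Delta>0$ for all $J$, and $\Delta=0$ for even $J$.
- Labels with $\Sigma=\Sigma'=0$ are CP-even. The others pair up into one CP-even and one CP-odd operator.

Together with Eq. (2.1), these rules classify the two-photon operators at every dimension.

**Leading two-photon operators.** Eq. (2.1) gives $d\ge2j+6$, and equality requires $J=0$ or $2$. Define

$$\mathcal S=\bar v(p_2)\,u(p_1),\qquad \mathcal P=\bar v(p_2)\,i\gamma_5\,u(p_1),$$

using Dirac spinors built from $z_1$ and $z_2$. These are independent combinations of $\langle\mathbf{12}\rangle$ and $[\mathbf{12}]$. The operators with $J=0$ are

$$\mathcal O_k=\mathcal S^{2j-k}\mathcal P^k\,F_{\mu\nu}F^{\mu\nu},\qquad \tilde{\mathcal O}_k=\mathcal S^{2j-k}\mathcal P^k\,F_{\mu\nu}\tilde F^{\mu\nu},\qquad 0\le k\le2j .\tag{2.2}$$

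Those with $J=2$ exist for $j\ge1$. They are $\mathcal S^{2j-2-k}\mathcal P^k$, with $0\le k\le 2j-2$, times one of five structures:

$$\begin{aligned}
Q_+&=[\mathbf13][\mathbf14][\mathbf23][\mathbf24]+\tfrac16[\mathbf{12}]^2[34]^2, &Q_-&=Q_+\big|_{[\,]\to\langle\,\rangle},\\
R_0&=[\mathbf13][\mathbf23]\langle\mathbf14\rangle\langle\mathbf24\rangle, &R_+&=[\mathbf13]^2\langle\mathbf24\rangle^2,\qquad R_-=[\mathbf23]^2\langle\mathbf14\rangle^2 .
\end{aligned}\tag{2.3}$$

The second term in $Q_+$ removes its $J=0$ part. For $j\ge\frac12$ the total is $2(2j+1)+5(2j-1)=14j-3$. For self-conjugate DM, $R_\pm$ occur only in the sum $R_++R_-$, which leaves $12j-2$.

**One photon.** The couplings to a real photon are three-point amplitudes [19]. For neutral DM they are $[\mathbf13][\mathbf23]\,\mathcal S^{2j-1-k}\mathcal P^k$ and their conjugates. These $4j$ moments all have dimension $2j+4$, and they vanish for self-conjugate DM.

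Every other one-photon operator contains $\partial^\nu F_{\mu\nu}$. By Maxwell's equations it couples DM to the electromagnetic current, so it belongs to the sector $J=1$, $\Sigma'=0$, $|\Delta'|=1$. Eq. (2.1) gives two families:

- $4j$ operators with $|\Delta|=1$ at $d=2j+5$, of which $2j$ survive for self-conjugate DM.
- $2j+1$ operators with $\Delta=0$ at $d=2j+6$, none of which survive.

Each can be multiplied by powers of $s$. This recovers the known $6j+1$ form factors, or $2j$ in the self-conjugate case [10].

### 2.2 Running from Lepton Operators

Theorem 1 also covers DM-lepton operators, with the leptons taken massless. At one loop the neutral DM bilinear is a spectator. Lepton bilinears with $\Sigma'=\pm1$ flip chirality and cannot mix into photon operators.

Lepton bilinears with $\Sigma'=0$ are twist-two operators of spin $J\ge1$, or total derivatives of them. The same holds for opposite-helicity photon bilinears, with $J\ge2$ [22]. Their mixing is known. The $J=1$ vector current generates $\partial^\nu F_{\mu\nu}$, as in Ref. [3].

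For $J\ge2$, the vector (even $J$) or axial (odd $J$) lepton operator generates the photon operator of the same spin. In the standard normalisation, the moments of the splitting functions [23] give

$$\mathcal C_\gamma(\mu)=\frac{\alpha}{\pi}\,\gamma_J\log\frac{\Lambda^2}{\mu^2}\;\mathcal C_\ell(\Lambda),\qquad 
\gamma_J=\begin{cases}\dfrac{J^2+J+2}{J(J+1)(J+2)}, & J\text{ even},\\[3mm] \dfrac{J-1}{J(J+1)}, & J\text{ odd}.\end{cases}\tag{2.4}$$

None of these coefficients vanishes. Hence every opposite-helicity photon operator is induced, with a logarithm, by a lepton operator of the same dimension. No equal-helicity operator is induced in this way, because it does not have twist two.

For $j\le\frac12$ all the leading two-photon operators have equal helicities. For $j\ge1$, the operators built from $R_0$ and $R_\pm$ are logarithmically enhanced already at the leading dimension.

### 2.3 Summary

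Table 1 lists the counts that follow from Eq. (2.1).

| $j$ | $d=2j+6$ | $d=2j+7$ | $d=2j+8$ |
|---|---|---|---|
| $0$ | 1+1 (1+1) | 0 (0) | 2+1 (2+1) |
| $\frac12$ | 2+2 (2+2) | 2+0 (1+0) | 4+4 (4+4) |
| $1$ | 7+4 (6+4) | 4+4 (2+2) | 14+8 (10+7) |
| $\frac32$ | 9+9 (8+8) | 12+6 (6+3) | 18+18 (13+13) |
| $2$ | 14+11 (12+10) | 14+14 (7+7) | 36+25 (24+18) |
| total, $j\ge\frac32$ | $14j-3$ ($12j-2$) | $20j-12$ ($10j-6$) | $50j-39$ ($32j-22$) |

*Table 1. Numbers of two-photon operators, written as CP-even + CP-odd. Brackets refer to self-conjugate DM.*

Three checks are available.

1. For $j=0$ and $\frac12$, the first column gives the Rayleigh operators of Ref. [3]. The leading one-photon operators are its dipoles, anapole and charge radii.
2. For a real scalar at $d=6+2n$, we find $\lfloor n/2\rfloor+1$ operators for each equal-helicity pair and $\lfloor(n+1)/2\rfloor$ for opposite helicities. This agrees with Ref. [11].
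3. For $j=1$, $h_1=h_2=0$ and opposite photon helicities, we find one structure of degree 4 and two of degree 6. This agrees with the worked example in Ref. [15].

### 2.4 UV-related Operators

Theorem 1 holds for any massless pair. Above the weak scale it therefore also classifies the couplings of singlet DM to Standard Model bilinears. The pairs $BB$ and $W^aW^a$ each repeat the two-photon list. A chiral fermion current has $\Sigma'=0$ and $|\Delta'|=1$, and a Higgs pair has $\Sigma'=\Delta'=0$.

## 3 Bounds on the Operators

We give the operators in Eq. (2.2) the coefficient $c=e^2\mathcal C/(16\pi^2\Lambda^{2j+2})$. For $j=0$ and $\frac12$ this is the normalisation of Ref. [3]. Both signals involve the same spin factor,

$$N_k=\sum_{r=0}^{2j}a_r^2\binom{2j}{r}^{-2},\qquad (1+x)^{2j-k}(1-x)^k=\sum_r a_rx^r .\tag{3.1}$$

In particular, $N_0=N_{2j}=2j+1$. The cross sections are derived in Appendix B.1.

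**Indirect Detection.** At small relative velocity $v$, either $\mathcal O_k$ or $\tilde{\mathcal O}_k$ gives

$$\sigma v_{\gamma\gamma}=\frac{2m^2c^2}{\pi}\,\frac{(2m)^{4j}N_k}{(2j+1)^2}\left(\frac v2\right)^{2(2j-k)} .\tag{3.2}$$

Only $k=2j$ is $s$-wave. Let $\Lambda_{\rm ID}(m)$ be any line limit on $\Lambda/\mathcal C^{1/3}$ for the Majorana operator $\bar\chi i\gamma_5\chi\,F^2$. For self-conjugate DM of spin $j$ it implies

$$\frac{\Lambda^{2j+2}}{\big(\mathcal C_{2j}^2+\tilde{\mathcal C}_{2j}^2\big)^{1/2}}>\sqrt{\frac{2}{2j+1}}\;(2m)^{2j-1}\Lambda_{\rm ID}^3 .\tag{3.3}$$

The other leading operators cannot weaken this bound. They either vanish at threshold or have $J=2$, and so do not interfere in the total rate.

As an example, Ref. [3] finds $\Lambda_{\rm ID}\simeq100$ GeV at $m=100$ GeV. This gives $\Lambda/\mathcal C^{1/(2j+2)}\gtrsim110$, $120$ and $130$ GeV for $j=1,\frac32$ and $2$. These scales lie below $2m$, so at this mass they constrain only large $\mathcal C$, as is already the case for spin $\frac12$.

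**Direct Detection.** For momentum transfer $q\ll m$, the operator $\mathcal O_k$ gives

$$\frac{d\sigma}{dE_R}=(2m)^{4j-2}\,\frac{N_k}{2j+1}\left(\frac{q}{2m}\right)^{2k}\frac{d\sigma_{\chi\chi FF}}{dE_R}.\tag{3.4}$$

The last factor is the Majorana Rayleigh cross section at the same numerical value of $c$. The uncertain nuclear matrix element of $F^2$ [24] cancels in this relation. (For $j=0$ the prefactor is $1/(4m^2)$, whereas the expressions in Appendix A.2 of Ref. [3] have the ratio $1/m^2$.)

A limit $\Lambda_{\rm DD}(m)$ on the Majorana operator therefore implies, for $\mathcal O_0$ taken alone,

$$\Lambda^{2j+2}/|\mathcal C_0|>(2m)^{2j-1}\Lambda_{\rm DD}^3 .\tag{3.5}$$

This operator scatters coherently, while its line is suppressed by $v^{4j}$. For a real vector it is proportional to $(V_{\mu\nu}V^{\mu\nu}+2m^2V_\mu V^\mu)F^2$. The dominance of line searches found in Ref. [3] for scalars relies on $s$-wave annihilation, which is absent here.

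**Suppressing Both Signals.** In Eqs. (3.2) and (3.4), each power of $v$ removed from one amplitude reappears as a power of $q$ in the other. This trade-off extends to all dimensions and all linear combinations.

**Theorem 2.** *Consider a nonzero two-photon interaction of dimension $d$, for any spin. Suppose that its annihilation amplitude is $O(v^L)$ at threshold, and that it can be written with at least $k$ derivatives on the field strengths in every term. Then*

$$L+k\le d-6 .\tag{3.6}$$

*Equality is attained for every spin.*

The proof is in Appendix B.2. The theorem limits suppression by derivatives only. It does not guarantee a coherent signal, since an operator such as $\tilde{\mathcal O}_0$ vanishes in a purely electric field.

## 4 An Example UV Completion

Consider a real vector coupled to a lepton and a heavy charged fermion $\Psi$ of mass $M$,

$$\mathcal L\supset g\,V_\mu\bar\Psi\gamma^\mu P_R\,\ell+{\rm h.c.}$$

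The quark version of this model was studied in Ref. [25]. Integrating out $\Psi$ at tree level gives

$$\mathcal L_{\rm eff}=\frac{g^2}{M^2}\,\bar\ell_R\,\gamma^\mu V_\mu\; i\gamma^\rho D_\rho\big(\gamma^\nu V_\nu\,\ell_R\big).$$

On shell, this is the sum of two operators. The first has $J=1$ and is proportional to $\epsilon^{\mu\nu\rho\sigma}V_\mu\partial_\nu V_\rho\,\bar\ell_R\gamma_\sigma\ell_R$. It runs into a one-photon operator.

The second has $J=2$ and equals $(2g^2/M^2)V_\mu V_\nu T_R^{\mu\nu}$, where $T_R$ is the stress tensor of $\ell_R$. Only the parity-even half of $T_R$ mixes with two photons, so Eq. (2.4) gives

$$\mathcal L\supset\frac{\alpha g^2}{3\pi M^2}\log\frac{M^2}{\mu^2}\;V_\mu V_\nu T_\gamma^{\mu\nu}.\tag{4.1}$$

This is the structure $R_0$, which is nonzero at threshold. A tree-level matching thus fixes the logarithmically enhanced part of an $s$-wave line, already at order $1/M^2$.

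## 5 Summary and Conclusions

We have extended the classification of Ref. [3] from spins $0$ and $\frac12$ with $d\le7$ to all spins and dimensions. Eq. (2.1) gives a complete, independent basis of lowest dimension, resolved in angular momentum, CP and self-conjugacy. It shows that, from spin 1 onwards, lepton loops enhance some of the leading two-photon operators. Eqs. (3.3) and (3.5) carry spin-$\frac12$ limits over to any spin, and Eq. (3.6) bounds the joint suppression of the two signals.

We have not reanalysed experimental data, and we have not treated operators with three or more photons. For high spins, causality restricts how far the cutoff can exceed the mass [26]. The basis remains complete in that case, but a lower dimension need not mean a larger coefficient.

## Appendix A. Proof of the Classification

Write $D=d-4$, and set $l_i=j-h_i$ and $r_i=j+h_i$ for $i=1,2$.

### A.1 Leading Terms

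Let $M(l,r)$ be the span of the polynomials of degree $l+n$ in $|i\rangle$ and $r+n$ in $|i]$, for all $n\ge0$. A massless particle is described by $M(0,2h)$ if $h\ge0$, and by $M(-2h,0)$ otherwise.

For a massive particle, consider a product of $l$ spinors $|\mathbf i\rangle$, $r$ spinors $|\mathbf i]$ and $n$ momenta $p_i$. It equals its part symmetric in undotted and in dotted indices, plus terms with a contracted pair. By the Dirac equation and $p_i^2=m^2$, the contracted terms vanish or have lower degree. The symmetric parts correspond one-to-one to $M(l,r)$. This correspondence is bolding, and it commutes with multiplication by $p_i$ up to lower degree.

Up to lower degree, a contact term of degree $D$ is therefore the bolding of a set of Lorentz invariants

$$f_{h_1h_2}\in M(l_1,r_1)\otimes M(l_2,r_2)\otimes M_3\otimes M_4 .$$

At high energy, $|\mathbf i\rangle\to z_i^-|i\rangle$, $|\mathbf i]\to z_i^+|i]$ and $p_i\to|i\rangle[i|$. The $E^D$ term of the amplitude with helicities $(h_1,h_2)$ is thus a nonzero multiple of $f_{h_1h_2}$, evaluated on massless kinematics.

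**Lemma.** *If all the $E^D$ terms vanish, the contact term can be written with degree at most $D-1$.*

Statements of this kind underlie Refs. [13, 15, 16]. We include a proof in Appendix A.4. Given the lemma, it suffices to find a basis of the possible $E^D$ terms for each $D$ and use induction.

### A.2 Allowed Partial Waves

Each $f_{h_1h_2}$ is a sum of monomials in brackets. Every monomial contains at least $l_i$ angle spinors and $r_i$ square spinors of particle $i=1,2$.

Let a monomial have $A$ angle brackets and $B$ square brackets. Then $A+B=D$ and $B-A=\Sigma+\Sigma'$. No bracket contains the same particle twice, so

$$A,B\in\mathbb Z,\qquad A\ge l_i,\qquad B\ge r_i\qquad(i=1,2).\tag{A.1}$$

Equivalently, $D\equiv\Sigma+\Sigma'\pmod 2$ and $D\ge2j+|\Delta|+|\Sigma'|$.

Call a bracket *connecting* if it joins $\{1,2\}$ to $\{3,4\}$, and let there be $2K$ such brackets. Here $K$ is an integer because $\Sigma'$ is. Two further conditions follow.

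- Of the $2D$ spinors, at least $4j$ belong to the DM pair and at least $2K$ to the massless pair.
- A connecting bracket contributes equally to $\Sigma$ and $\Sigma'$. Each of the other $D-2K$ brackets contributes $\pm1$ to $\Sigma-\Sigma'$.

Hence

$$D\ge2j+K,\qquad D\ge2K+|\Sigma-\Sigma'| .\tag{A.2}$$

In the centre-of-mass frame, brackets within a pair are proportional to $E$. Those joining 13 or 24 are proportional to $E\sin\frac\theta2$, and those joining 14 or 23 to $E\cos\frac\theta2$.

Counting helicities shows that the number of 13 and 24 brackets is $|\Delta+\Delta'|$ plus a non-negative even integer. The number of 14 and 23 brackets is likewise $|\Delta-\Delta'|$ plus a non-negative even integer. The monomial therefore equals

$$E^D\,\big(\sin\tfrac\theta2\big)^{|\Delta+\Delta'|}\big(\cos\tfrac\theta2\big)^{|\Delta-\Delta'|}\,W(\cos\theta),$$

where $W$ is a polynomial of exact degree $K-\max(|\Delta|,|\Delta'|)$. The Wigner function $d^K_{\Delta,-\Delta'}(\theta)$ has the same form. The highest partial wave of the monomial is thus exactly $K$.

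Only partial waves $J$ obeying (A.1) and (A.2) with $K=J$ can occur, since lowering $K$ only weakens (A.2). Using $\Sigma\equiv2j+\Delta\pmod2$, these conditions say that $D+4$ equals the right side of Eq. (2.1) plus a non-negative even integer.

### A.3 Construction of the Operators

Suppose that $J\ge\max(|\Delta|,|\Delta'|)$ obeys (A.1) and (A.2). We construct a monomial with $K=J$. By exchanging angle and square brackets we may assume $\Sigma'\ge0$. Set $\kappa=\min(\Sigma',J)$ and take

$$\langle12\rangle^{A-J+\kappa}\,[12]^{B-J-\Sigma'}\,[34]^{\Sigma'-\kappa}\tag{A.3}$$

times $J-\kappa$ connecting angle brackets and $J+\kappa$ connecting square brackets. The exponents are non-negative by $A\ge0$ and the second inequality in (A.2).

The ends of the connecting brackets are assigned as follows.

| Particle | Angle ends | Square ends |
|---|---|---|
| 1 | $a$ | $a+\Delta+\kappa$ |
| 2 | $J-\kappa-a$ | $J-\Delta-a$ |
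| 3 | $a'$ | $a'+\Delta'+\kappa$ |
| 4 | $J-\kappa-a'$ | $J-\Delta'-a'$ |

The ends may be joined in any way, and all four helicities come out correctly. Choose $a'=\max(0,-\Delta'-\kappa)$. The last two rows are then non-negative, because $J\ge|\Delta'|$ and $0\le\kappa\le J$.

We also need the first two rows to be non-negative, and particle $i$ to carry at least $l_i$ angle spinors. It then automatically carries at least $r_i$ square spinors. These requirements read

$$\max\{0,\;-\Delta-\kappa,\;l_1-A+J-\kappa\}\;\le\; a\;\le\;\min\{J-\kappa,\;J-\Delta,\;A-l_2\}.\tag{A.4}$$

Six of the nine comparisons between the two sides follow directly from $J\ge|\Delta|$, $0\le\kappa\le J$ and $A\ge l_i$. The other three are

$$A-l_2+\Delta+\kappa\ge0,\qquad A-l_1-\Delta+\kappa\ge0,\qquad 2A-l_1-l_2-J+\kappa\ge0 .$$

If $\kappa=J$, these follow from the same facts. If $\kappa=\Sigma'$, their left sides equal $B-r_2$, $B-r_1$ and $D-2j-J$, which are non-negative by (A.1) and (A.2). We may therefore take $a$ to be the left side of (A.4).

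Bolding this monomial at the smallest allowed $D$ defines $\mathcal O_{J;h_1h_2}$. Multiplication by $s^n$ reaches every larger allowed $D$ without changing $J$.

At fixed $D$ and helicities, the resulting leading terms are triangular in $J$. They are therefore independent and span all the allowed partial waves. With the lemma, this proves Theorem 1. ∎

Statistics and CP generate a finite group that preserves the degree. Invariants can therefore be counted on the leading terms, as was done in Sec. 2.1.

### A.4 Proof of the Lemma

Let $\Pi^\mu=\sum_ip_i^\mu$, and let $f=f_{h_1h_2}$ vanish on massless kinematics. We show that $f=\Pi^\mu g_\mu$, with each $g_\mu$ in the same tensor product as $f$. Averaging over $SU(2)\times SU(2)$ then makes $g_\mu$ a Lorentz vector. After bolding, $\Pi^\mu g_\mu$ vanishes by momentum conservation, up to terms of lower degree. This will prove the lemma.

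**Step 1: the geometry.** Describe each particle by the directions of its two spinors and a momentum proportional to $|i\rangle[i|$. This is the total space of $\mathcal O(-1,-1)$ over $\mathbb P^1\times\mathbb P^1$. Let $X$ be the product of four copies, a smooth variety of dimension 12.

The space $M(l,r)$ is the sum over $n\ge0$ of the sections of $\mathcal O(l+n,r+n)$. The tensor product containing $f$ is therefore $H^0(X,\mathcal L)$ for a line bundle $\mathcal L$. All the degrees are non-negative, so the Künneth formula gives $H^p(X,\mathcal L)=0$ for $p>0$.

**Step 2: momentum conservation.** The locus $Z=\{\Pi=0\}$ consists of the following pieces.

| Piece | Dimension |
|---|---|
| $U$: all $p_i\ne0$, angle spinors not all parallel | 8 |
| All $p_i\neq0$, angle spinors all parallel | 7 |
| Exactly one $p_i=0$ | $5+2=7$ |
| Exactly two $p_i=0$ | $3+4=7$ |
| $Z_0$: all $p_i=0$ | 8 |

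On $U$, the condition $\Pi=0$ is a linear system of rank 4 for the square spinors. Hence $U$ is smooth and irreducible. The map $\Pi$ also has rank 4 at a generic point of $Z_0$, where the four null directions are independent.

Thus $Z$ is a complete intersection with components $\overline U$ and $Z_0$, and it is generically reduced. A complete intersection in a smooth variety is Cohen-Macaulay, so $Z$ is reduced [27].

**Step 3: $f$ vanishes on $Z$.** A generic point of $U$ is Lorentz-equivalent to the centre-of-mass configuration with complex $E$ and $\theta$. Hence $f$ vanishes on $\overline U$.

The function $f$ is homogeneous in the momenta. If its degree in them is positive, it also vanishes on $Z_0$.

If that degree is zero, $f$ depends on only one spinor of the massless particle 3, say $|3]$. For generic values of the seven spinors other than $|3\rangle$, the two equations $\sum_{i\ne3}x_i|i\rangle[i3]=0$ have a solution with all $x_i\ne0$. It follows that $\sum_{i\ne3}x_i|i\rangle[i|=-|3\rangle[3|$ for some $|3\rangle\neq0$. This is a point of $U$, so $f$ vanishes for generic arguments and is identically zero.

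**Step 4: division by $\Pi$.** Since $Z$ is reduced, $f$ is a section of $\mathcal I_Z\otimes\mathcal L$, where $\mathcal I_Z$ is the ideal generated by $\Pi$. Since $Z$ is a complete intersection, the Koszul complex

$$0\to\mathcal L\to\mathcal L^{\oplus4}\to\mathcal L^{\oplus6}\to\mathcal L^{\oplus4}\xrightarrow{\ \Pi\ }\mathcal I_Z\otimes\mathcal L\to0$$

is exact [27]. By Step 1, $\mathcal L$ has no higher cohomology, so the last map is surjective on global sections. Hence $f=\Pi^\mu g_\mu$. ∎

## Appendix B. Direct and Indirect Detection

### B.1 Cross Sections

Let $\beta=(1-4m^2/s)^{1/2}$ and $x_\pm=z_1^\pm z_2^\pm$. In the centre-of-mass frame, up to phases,

$$\mathcal S=\sqrt s\,\beta\,(x_++x_-),\qquad \mathcal P=\sqrt s\,(x_+-x_-).$$

A normalised spin-$j$ state corresponds to the monomial $\binom{2j}{r}^{1/2}(z^+)^{2j-r}(z^-)^r$. The product $\mathcal S^{2j-k}\mathcal P^k$ therefore has nonzero amplitudes only for $h_1=h_2=j-r$. Up to phases they equal

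$$s^{j}\beta^{2j-k}\,a_r\Big/\binom{2j}{r}.$$

Both $F^2$ and $F\tilde F$ give amplitudes of modulus $2s$ for each of the two equal-helicity photon states. Their relative sign differs between the two states, so they do not interfere.

With $v=2\beta$ and two identical final particles, $\sigma v=\overline{|\mathcal M|^2}/(16\pi s)$. This gives

$$\sigma v=\frac{c^2\,s^{2j+1}\beta^{2(2j-k)}N_k}{2\pi(2j+1)^2},$$

which reduces to Eq. (3.2) at threshold. For $j=0$ and $\frac12$ it reproduces the annihilation cross sections of Ref. [3].

For scattering, use the Breit frame and quantise the spin along $\vec q$. With $y_\pm=z_2^{\pm*}z_1^\pm$, the bilinears become, up to phases,

$$\mathcal S=\sqrt{4m^2+q^2}\,(y_++y_-),\qquad \mathcal P=q\,(y_+-y_-).$$

The same coefficients $a_r$ appear. For $q\ll m$, the spin-averaged square of the DM factor is $(2m)^{4j-2k}q^{2k}N_k/(2j+1)$. It multiplies a nuclear matrix element that does not depend on $j$. Dividing by the case $j=\frac12$, $k=0$ gives Eq. (3.4).

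### B.2 Proof of Theorem 2

In the centre-of-mass frame, write the DM energy and momentum as

$$E=\tfrac m2\,(w+w^{-1}),\qquad p=\tfrac m2\,(w-w^{-1}).$$

The components of the massive spinors are proportional to $w^{\pm1/2}$. The photon spinors are proportional to $\sqrt E$ and occur in even number. At fixed angle, each helicity amplitude is therefore a Laurent polynomial in $w$ with powers between $-D$ and $D$. If it is not identically zero, it has at most $2D$ zeros at $w\ne0$.

At $w=\pm i$ the photon energy has a simple zero, while the DM spinors and momenta stay finite. Two field strengths and $k$ derivatives then give a zero of order at least $k+2$ at each of these points.

At $w=1$ there is a zero of order at least $L$, by assumption. The replacement $w\to-w$ reverses all four momenta. This is undone by the complex Lorentz transformation $-1$, which leaves the helicity states unchanged up to phases. The zero at $w=-1$ therefore has the same order.

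Counting zeros gives $2L+2(k+2)\le2D$, which is Eq. (3.6).

For equality, take $s^a(s-4m^2)^b\,\mathcal O_n$, which has $d=2j+6+2a+2b$ and $L=2j-n+2b$. By the Dirac equation, $\mathcal P$ is proportional to $(p_3+p_4)_\mu\,\bar v\gamma^\mu\gamma_5u/m$, so each factor of $\mathcal P$ supplies one derivative on the field strengths. Each factor of $s$ supplies two. Thus $k=n+2a$ and $L+k=d-6$. ∎

## References

1. M. Pospelov and T. ter Veldhuis, hep-ph/0003010.
2. N. Weiner and I. Yavin, arXiv:1206.2910.
3. B. J. Kavanagh, P. Panci and R. Ziegler, arXiv:1810.00033.
4. C. Arina, A. Cheek, K. Mimasu and L. Pagani, arXiv:2005.12789.
5. A. Ibarra, M. Reichard and G. Tomar, arXiv:2408.15760.
6. D. Barducci et al., arXiv:2501.09073.
7. T. R. Stenhouse et al., arXiv:2608.29546.
8. S. Fichet, arXiv:1609.01762.
9. J. Hisano, A. Ibarra and R. Nagai, arXiv:2007.03216.
10. F. Boudjema and C. Hamzaoui, Phys. Rev. D 43 (1991) 3748; C. Lorcé, arXiv:0901.4199.
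11. K. Haddad and A. Helset, arXiv:2008.04920.
12. R. Aoude, K. Haddad and A. Helset, arXiv:2012.05256.
13. G. Durieux, T. Kitahara, C. S. Machado, Y. Shadmi and Y. Weiss, arXiv:2008.09652.
14. K. Haddad, arXiv:2303.02624.
15. S. De Angelis, arXiv:2202.02681.
16. Z.-Y. Dong, T. Ma, J. Shu and Y.-H. Zheng, arXiv:2202.08350.
17. M.-L. Xiao, arXiv:2611.14270.
18. M. Jiang, J. Shu, M.-L. Xiao and Y.-H. Zheng, arXiv:2001.04481.
19. N. Arkani-Hamed, T.-C. Huang and Y.-t. Huang, arXiv:1709.04891.
20. J. C. Criado, N. Koivunen, M. Raidal and H. Veermäe, arXiv:2010.02224.
21. M. Jacob and G. C. Wick, Annals Phys. 7 (1959) 404.
22. V. M. Braun, G. P. Korchemsky and D. Müller, hep-ph/0306057.
23. G. Altarelli and G. Parisi, Nucl. Phys. B 126 (1977) 298.
24. G. Ovanesyan and L. Vecchi, arXiv:1410.0601.
25. J. Hisano, K. Ishiwata, N. Nagata and M. Yamanaka, arXiv:1012.5455.
26. B. Bellazzini, F. Riva, J. Serra and F. Sgarlata, arXiv:1903.08664.
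27. D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer (1995), Chs. 17–18.
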